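\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\inprod}[2]{\langle #1,#2 \rangle}
\newcommand{\Gx}{G_{\phi}^{xor}}

\begin{document}
\title{A short proof that the Lov\'{a}sz theta function\\
does not refute random 3CNF formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 3CNF formula $\phi$ with $n$ variables and $m$ clauses defines a
graph $G_{\phi}$ such that $\vartheta(G_{\phi})<m$ certifies that
$\phi$ is unsatisfiable. Feige and Ofek proved that a random formula
with $m=o(n^{3/2}/\log^{22}n)$ is unlikely to have this certificate.
We give a short self-contained proof, valid for
$m=o(n^{3/2}/\sqrt{\log n})$. It uses no proof system, no width lower
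bound and no pseudo-expectation of higher degree. One union bound
splits the literals into classes, and one cancellation argument shows
that the vectors defined by these classes are feasible.
\end{abstract}

\section{Introduction}

A random 3CNF formula $\phi$ on the variables $x_1,\ldots,x_n$
consists of $m$ clauses, drawn independently and uniformly from the
$8\binom{n}{3}$ clauses on three distinct variables.\footnote{For
$m=o(n^{3/2})$ a clause is drawn twice with probability
$O(m^2/n^3)=o(1)$, so sampling without replacement gives the same
results.} Once $m/n$ exceeds a suitable constant, $\phi$ is
unsatisfiable with high probability, that is, with probability
tending to $1$ as $n\to\infty$. The refutation problem is to certify
this efficiently for the formula at hand.

Feige \cite{Feige02} proposed the following test.
\begin{enumerate}
\item Build a graph $G_{\phi}$. Every clause contributes a
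\emph{cloud} of seven vertices, the assignments to its three
variables that satisfy it. Two vertices are adjacent when they
disagree on some variable.
\item Declare $\phi$ unsatisfiable if the Lov\'{a}sz function
$\vartheta(G_{\phi})$ is smaller than $m$.
\end{enumerate}
The test is sound, since a satisfying assignment selects an
independent set with one vertex in each cloud, and $\vartheta$ is at
least the independence number \cite{Lovasz79}.

Feige and Ofek \cite{FO06} proved that the test fails on random
formulas with up to $n^{3/2-o(1)}$ clauses. The purpose of this note
is to give a simpler proof of their theorem.

Here is the idea. Read the clauses as parity equations. Some sets of
them force two literals to be equal, and a vector solution has to
identify such literals in a consistent way. The usual method is to
close the equations under a derivation rule, and then to prove that
no derivation reaches a contradiction. We identify two literals
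simply when at most $k\approx\log n$ equations multiply to their
equality. In a random formula, every such equality that can be
obtained from $3k$ equations can already be obtained from $k$. Hence
the identification is transitive as it stands, and no closure has to
be taken or analysed.

\subsection{Related work}

The proof in \cite{FO06} goes through a narrow Gaussian elimination
system, GE3. If GE3 does not refute $\phi$, the clauses are sorted
into three types, the graph is mapped homomorphically to that of a
reduced formula, and the constraints are checked according to how two
clauses intersect. The failure of GE3 is then proved by the width
method of Ben-Sasson and Wigderson \cite{BW01}, together with Hall's
theorem and two counting estimates.

The simplest other route that we know is the sum-of-squares lower
bound of Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08}. To
obtain the theorem from it one proves that small sets of clauses
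expand, deduces a width lower bound by locating a line of
intermediate complexity in a supposed refutation, turns the derivable
equations into vectors for all parities of bounded size, and finally
passes to indicators of partial assignments. Kothari, Mori, O'Donnell
and Witmer \cite{KMOW17} treat general predicates at all densities.
Recently Zhu, Ren and Liu \cite[Theorem 1.2]{ZRL26} reached every
$m=o(n^{3/2})$ by a considerably finer analysis of narrow
derivations. Thus our range of $m$, though larger than that of
\cite{FO06}, is not new. Our contribution is the proof.

Several of its ingredients are borrowed. Giving one coordinate to
each class of literals comes from \cite{FO06}, and the analogous
classes of parities are central to \cite{Gri01,Sch08}. Our function
$\mu$ is the parity version of the measure of \cite{BW01} (see also
\cite{BI10,Sch08}), and we estimate it by the standard count of
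repeated variables. Moments are defined directly from small sets of
clauses, without derivations, in \cite{BGMT12,BCK15,KMOW17} and in
the pseudo-calibration method of \cite{BHKKMP16}; in
\cite{BCK15,KMOW17} their positivity is proved by a local
Gram--Schmidt process. Our cancellation step is the familiar proof
that a nontrivial character of a group sums to zero.

The saving comes from two observations. A gap in the values of $\mu$
on products of just two literals makes the proof system and its width
lower bound unnecessary. The cancellation then gives the edge
constraints and the nonnegativity constraints together, replacing
both the case analysis of \cite{FO06} and the vectors for larger
parities of \cite{Gri01,Sch08}.

\section{Results}

As in \cite{FO06}, let $\Gx$ be the subgraph of $G_{\phi}$ induced by
the assignments that make one or three literals of their clause true.
Its clouds have four vertices each.

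\begin{thm}\label{thm: main}
If $m=o(n^{3/2}/\sqrt{\log n})$, then a random 3CNF formula $\phi$
with $n$ variables and $m$ clauses satisfies $\vartheta(\Gx)=m$ with
high probability.
\end{thm}

\begin{corollary}\label{cor: main}
In the same range, $\vartheta(G_{\phi})=m$ with high probability.
\end{corollary}

Since $n^{\frac32-\frac{22\log\log n}{\log n}}=n^{3/2}/\log^{22}n$,
these statements contain Theorem 2.1 and Corollary 2.2 of
\cite{FO06}.

We write $+1$ for true and $-1$ for false, so the negation of $x_i$
is $-x_i$. It is convenient to count the two constants as literals,
and we let
\[
L=\{\pm1,\pm x_1,\ldots,\pm x_n\}.
\]
A \emph{monomial} is an expression $\pm\prod_{i\in S}x_i$ with
$S\subseteq\{1,\ldots,n\}$. Monomials are multiplied using $x_i^2=1$.
A \emph{clause monomial} is the product of the three literals of a
clause of $\phi$.

\begin{definition}
For a monomial $f$, let $\mu(f)$ be the least number of clause
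monomials whose product is $f$. Here $\mu(1)=0$, and $\mu(f)=\infty$
if there is no such product. For an integer $k\ge2$, the formula
$\phi$ \emph{has a gap at $k$} if
\begin{enumerate}
\item[\rm(G1)] $\mu(-1)>k$, and
\item[\rm(G2)] for all $p,q\in L$, if $\mu(pq)\le3k$ then
$\mu(pq)\le k$.
\end{enumerate}
\end{definition}

Clearly $\mu(fg)\le\mu(f)+\mu(g)$. As an example, the clauses
$(x_1,x_2,x_3)$ and $(x_1,x_2,\bar{x}_4)$ give $\mu(-x_3x_4)\le2$. If
$(x_3,x_4,x_5)$ is also a clause, then $\mu(-x_5)\le3$.

Theorem \ref{thm: main} follows by combining a deterministic lemma
with a probabilistic one.

\begin{lemma}\label{lemma: gap suffices}
If a formula $\phi$ with $m$ clauses has a gap at some $k\ge2$, then
$\vartheta(\Gx)=m$.
\end{lemma}

\begin{lemma}\label{lemma: gap exists}
If $m=o(n^{3/2}/\sqrt{\log n})$, then with high probability a random
formula has a gap at $k=\lceil\log_2n\rceil$.
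\end{lemma}

\section{The $\vartheta$ function as an SDP}

We use the same program as \cite{FO06}. It has a unit vector $v_0$
and a vector $v_{\alpha}$ for each vertex $\alpha$, and it maximizes
$\sum_{\alpha}\inprod{v_0}{v_{\alpha}}$ under the constraints
\begin{align}
\inprod{v_{\alpha}}{v_{\alpha}}&=\inprod{v_{\alpha}}{v_0}
  &&\text{for all }\alpha,\label{eqn: norm}\\
\inprod{v_{\alpha}}{v_{\beta}}&\ge0
  &&\text{for all }\alpha,\beta,\label{eqn: nonneg}\\
\inprod{v_{\alpha}}{v_{\beta}}&=0
  &&\text{for adjacent }\alpha,\beta.\label{eqn: edge}
\end{align}

For both $G_{\phi}$ and $\Gx$ the value is at most $m$. Indeed, let
$w$ be the sum of the vectors of one cloud. A cloud is a clique, so
\eqref{eqn: norm} and \eqref{eqn: edge} give
$\|w\|^2=\inprod{v_0}{w}\le\|w\|$. Hence the cloud contributes
$\inprod{v_0}{w}\le1$.

A feasible solution of value $m$ for $\Gx$ extends to one for
$G_{\phi}$ by giving the other vertices the zero vector. Therefore
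Theorem \ref{thm: main} implies Corollary \ref{cor: main}.

Constraint \eqref{eqn: nonneg} is Schrijver's addition
\cite{Schrijver79} to the original definition of $\vartheta$. The
upper bound did not use it, so the results hold for either
definition.

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lemma: gap suffices}]
We construct a feasible solution of value $m$.

\medskip\noindent\emph{The vectors.}
For $p,q\in L$ write $p\sim q$ if $\mu(pq)\le k$. This relation is
reflexive and symmetric. It is also transitive: if $p\sim q\sim r$
then $\mu(pr)\le\mu(pq)+\mu(qr)\le2k$, and (G2) gives $p\sim r$.
Negation maps classes to classes, and $p\not\sim-p$ by (G1). So the
classes come in pairs $K,-K$ with $K\ne-K$. Give each pair its own
standard basis vector $e$, and put $u_p=e$ for $p\in K$ and $u_p=-e$
for $p\in-K$. Then $u_{-p}=-u_p$, all inner products lie in
$\{0,1,-1\}$, and for $s=\pm1$,
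\begin{equation}\label{eqn: inner}
\inprod{u_p}{u_q}=s\quad\Longleftrightarrow\quad\mu(spq)\le k.
\end{equation}

For a vertex $\alpha$ of $\Gx$, let $T_{\alpha}=\{1,a_1,a_2,a_3\}$
consist of the constant $1$ and the three literals that the
assignment $\alpha$ makes true. The $a_i$ are the literals of its
clause with an even number of them negated, so $a_1a_2a_3$ is the
clause monomial. Set
\[
v_0=u_1,\qquad v_{\alpha}=\frac14\sum_{p\in T_{\alpha}}u_p ,
\]
where $u_1$ is the unit vector of the constant literal $1$.

\medskip\noindent\emph{Constraints \eqref{eqn: nonneg} and
\eqref{eqn: edge}.}
Let $\alpha,\beta$ be any two vertices, with clause monomials $c,d$.
We claim that if some term of the sum
\begin{equation}\label{eqn: sum}
16\inprod{v_{\alpha}}{v_{\beta}}
 =\sum_{p\in T_{\alpha},\ q\in T_{\beta}}\inprod{u_p}{u_q}
\end{equation}
is negative, then the sum is zero. This gives \eqref{eqn: nonneg} at
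once. It also gives \eqref{eqn: edge}, because for adjacent
$\alpha,\beta$ the sum contains a term $\inprod{u_a}{u_{-a}}=-1$.

Suppose then that $\inprod{u_a}{u_b}=-1$ with $a\in T_{\alpha}$ and
$b\in T_{\beta}$, so that $\mu(-ab)\le k$. Let $p\mapsto p'$ be the
permutation of $T_{\alpha}$ that swaps $1$ with $a$ and swaps the two
other elements (the identity, if $a=1$). The four elements of
$T_{\alpha}$ multiply to $c$, so $pp'\in\{a,ac\}$ for every $p$.
Define $q\mapsto q'$ on $T_{\beta}$ in the same way from $b$, so that
$qq'\in\{b,bd\}$. The monomial $h=-pp'qq'$ is then $-ab$ times at
most two clause monomials, whence $\mu(h)\le k+2\le2k$.

For $s=\pm1$, multiplication by $h$ exchanges $spq$ and $-sp'q'$. If
one of these two has $\mu\le k$, then the other has $\mu\le3k$, and
so $\mu\le k$ by (G2). By \eqref{eqn: inner},
\[
\inprod{u_{p'}}{u_{q'}}=-\inprod{u_p}{u_q}.
\]
Since $(p,q)\mapsto(p',q')$ permutes $T_{\alpha}\times T_{\beta}$,
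the sum \eqref{eqn: sum} equals its own negative. This proves the
claim.

\medskip\noindent\emph{Constraint \eqref{eqn: norm} and the value.}
Each variable of a clause is true in two vertices of its cloud and
false in the other two. As $u_{-p}=-u_p$, the four vectors of the
cloud sum to $u_1=v_0$. They are pairwise orthogonal by
\eqref{eqn: edge}, so taking the inner product of their sum with one
of them gives \eqref{eqn: norm}. Taking it with $v_0$ shows that
every cloud contributes exactly $1$ to the objective.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: gap exists}]
Put $\eta=250\,m\sqrt{3k}/n^{3/2}$. By assumption $\eta=o(1)$, and we
take $n$ large enough that $\eta\le1/4$ and $n>15k$. We claim that
for every fixed monomial $f$ with at most two variables,
\begin{equation}\label{eqn: tail}
\Pr[\mu(f)=\ell]\le\eta^{\ell}\qquad\text{for }1\le\ell\le3k.
\end{equation}

A shortest product uses no clause twice. So fix $\ell$ of the $m$
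clause positions, and reveal the $3\ell$ variables of these clauses
one at a time, in random order within each clause. Call a step
\emph{old} if its variable occurs in $f$ or was revealed at an
earlier step. Whatever the past, a step is old with probability at
most $(3\ell+1)/(n-2)\le5\ell/n<1$.

If the $\ell$ clause monomials multiply to $f$, then every variable
outside $f$ occurs an even number of times, so at least half of the
$3\ell$ steps are old. There are at most $2^{3\ell}$ possibilities
for the set of old steps. Using $\binom{m}{\ell}\le(em/\ell)^{\ell}$
and $8e\cdot5^{3/2}<250$, we obtain
\[
\Pr[\mu(f)=\ell]
\le\binom{m}{\ell}\,2^{3\ell}\left(\frac{5\ell}{n}\right)^{3\ell/2}
\le\left(\frac{8e\cdot5^{3/2}\,m\sqrt{\ell}}{n^{3/2}}\right)^{\ell}
\le\eta^{\ell},
\]
which is \eqref{eqn: tail}.

Apply \eqref{eqn: tail} to $f=-1$ with $1\le\ell\le k$, and to each
of the at most $(2n+2)^2$ monomials $f=pq$ with $k<\ell\le3k$. Since
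$\eta^k\le4^{-k}\le n^{-2}$, the probability that (G1) or (G2) fails
is at most
\[
\sum_{\ell\ge1}\eta^{\ell}+(2n+2)^2\sum_{\ell>k}\eta^{\ell}
\le2\eta+\frac{(2n+2)^2}{n^2}\cdot2\eta=o(1).
\]
This proves the lemma, and with it Theorem \ref{thm: main}.
\end{proof}

\end{document}
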